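# S duality of the Macdonald index of Argyres–Douglas theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit formula for the Macdonald index of the type $A$ Argyres–Douglas theories of every class $(p,q)$, with any number of exactly marginal couplings. We prove that gauge integrals reproduce this formula in every duality frame, to all orders in all fugacities. We also prove that it is invariant under isomorphisms which change the class and the rank of the 6d theory. These identities imply that it reduces to free field indices, and in the Schur limit to W-algebra characters, where this is expected.

## I. Introduction

The dualities of Argyres–Seiberg and Gaiotto [1] have analogues for Argyres–Douglas (AD) theories. The first examples appeared in [2]. Xie and Yau obtained infinite families by decomposing 3d mirrors [3]. They then attached a marked sphere to each type $A$ theory and read duality frames from its degenerations [4], comparing Coulomb branch spectra and central charges. Different marked spheres can also define the same theory [5, 6].

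Finer tests have mostly used the Schur index [5, 7]. The most general one is due to Yang [8]. He conjectured a Schur index for all these theories, tested it on examples, and showed that it factorizes into gauge integrals. The Macdonald index contains more information, since it also sees the $SU(2)_R$ charge. Wave functions for it were proposed for punctures of type $A_1$ and $A_2$ [9]. Yang's formula evaluates characters at roots of unity, and this step has no evident Macdonald analogue.

In this letter we supply the analogue and prove three results about the resulting formula (6):

- It is the same in all duality frames (Theorem 1).
- It is invariant under an isomorphism that changes the class (Theorem 2). This extends two families of isomorphisms in [6] to degenerate irregular singularities.
- Its Schur limit is Yang's formula, which equals the index computed from W-algebra matter whenever the non-zero leading eigenvalues are distinct (Theorem 3).

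These are theorems about explicit series. That the series is the index of a strongly coupled theory remains a physical identification, and Section VI states the assumptions that force it.

## II. Review of class $(p,q)$ theories

Fix coprime positive integers $u,b$. The class is $(u-b,b)$ in the notation of [4], and from now on $q$ is a fugacity. For $m\ge0$ and a nonempty list $\mathbf n=(n_1,\dots,n_s)$, the theory $\mathcal T_{u,b}(m;\mathbf n)$ has the curve
$$v^m\prod_i(v^b-c_iZ^u)^{n_i}=0,\qquad \lambda_{SW}=v\,dZ/Z .$$
The sphere with coordinate $v^b/Z^u$ has three kinds of marked points.

| point | position | size | flavor central charge |
|---|---|---|---|
| red | $\infty$ | $N=m+b\sum n_i$ | $N-b/u$ |
| blue | $0$ | $m$ | $m+b/u$ |
| black | $c_i$ | $n_i$ | $n_i+1/u$ |

We take full Young tableaux. The others follow by nilpotent Higgsing of a flavor symmetry, which is the same operation in every frame.

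A node of a degenerate sphere either separates red from blue, or has only black points on one side. Write $\mathbf n=(\mathbf n',\mathbf n'')$. The two gauge theories are
$$\mathcal T_{u,b}(M;\mathbf n')-SU(M)-\mathcal T_{u,b}(m;\mathbf n''),\qquad M=m+b|\mathbf n''|,\tag{1}$$
$$\mathcal T_{u,b}(m;\mathbf n',M)-SU(M)-\mathcal T_{u,1}(0;\mathbf n''),\qquad M=|\mathbf n''|.\tag{2}$$
In (2), $\mathbf n''$ has at least two entries. The right-hand theory is always gauged at its red point, so the central charges add up to $2M$. Iterating (1) and (2) reaches every degeneration. For a generic class, [4] uses only (1); see [8] for gaugings read from the Schur index.

We use the conventions of [10, 11] and write $(a)=\prod_{r\ge0}(1-aq^r)$. The Macdonald polynomials $P_\lambda$ form a basis of the ring $\Lambda$ of symmetric functions. In $N$ variables they extend to all dominant weights by $P_{\lambda+1^N}=\det x\,P_\lambda$. They are orthogonal for
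$$\langle f,g\rangle_N=\frac{(q)^N}{N!\,(t)^N}\oint\prod_i\frac{dx_i}{2\pi i x_i}\prod_{i\ne j}\frac{(x_i/x_j)}{(tx_i/x_j)}\,f(x)g(x^{-1}).\tag{3}$$
Put $\mathcal N_\lambda=\langle P_\lambda,P_\lambda\rangle_N$ and $K(x)=\prod_{i,j}(tx_i/x_j)^{-1}$. The $SU(N)$ gauge measure, multiplied by $K(x)^2$, is the measure in (3) divided by $(q)(t)$.

For a weight of $U(N)$, set
$$\|\lambda\|=\tfrac12\sum_{i<j}|\lambda_i-\lambda_j|,\qquad \gamma_\lambda=q^{\frac12\sum\lambda_i^2}\,t^{\|\lambda\|}.$$
Finally, $\langle\mu|O|\lambda\rangle$ denotes the coefficient of $P_\mu$ in $OP_\lambda$.

## III. Argyres–Douglas matter

### A. The formula

Give the box in row $i$ and column $j$ the weight $\chi=q^{j-1}t^{1-i}$, and let
$$\beta(x)=\frac{(1-qx)(1-tx/q)}{(1-x)(1-tx)} .$$
A **chain** $C$ from $\lambda$ to $\mu$ removes boxes one at a time, leaving a partition at each step. Removing a box of weight $\chi$ contributes $\prod\beta(\chi/\chi')$, where $\chi'$ runs over the current bottom boxes of the columns to its left. This is Macdonald's one-box branching coefficient. Let $\psi_C$ be the product of these contributions.

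For chains of length $kb$, with weights $\chi_1,\chi_2,\dots$ in order of removal, define
$$\langle\mu|A_k|\lambda\rangle=\sum_C\psi_C\,f_k(\chi),\qquad f_k=(1-q)(-q)^{k-1}\prod_{i=1}^{kb-1}\frac{(1-q)\,\xi_i^{\theta_i}}{\xi_i-q},\tag{4}$$
where $\xi_i=t\chi_i/\chi_{i+1}$ and $\theta_i=\lceil iu/b\rceil-iu/b$. Sums of this kind are due to Neguţ [12], and they compute refined torus knot invariants [13].

Put $A(z)=1+\sum_{k\ge1}A_kz^k$, and define $G(z)=1+\sum_{k\ge1}G_kz^k$ by
$$G(z)=A(z)\,G(qz).$$

**Proposition 1.**

(a) The $G_k$ commute.

(b) $G_k$ removes at most $b$ boxes from each column.

(c) If $\lambda$ has at most $N$ rows and $\mu$ has at most $N-b$ rows, then
$$\langle\mu+1^{N-b}|G_{k+1}|\lambda+1^N\rangle=\langle\mu|G_k|\lambda\rangle .$$

(d) For $b=1$, $G(z)P_\lambda=P_\lambda(x,z)$.

Attach $n_i$ variables $z_i=(z_{i\alpha})$ to the $i$th black point. By (a) we may expand
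$$\prod_{i,\alpha}G(z_{i\alpha})\,P_\lambda=\sum_{\mu,\nu}c^\lambda_{\mu\nu}\,P_\mu\prod_iP_{\nu_i}(z_i).\tag{5}$$
Restrict $\lambda$ to at most $N$ rows and $\mu$ to at most $m$ rows. By (b), the partition reached after $r$ factors then has at most $N-rb$ rows. So (b) and (c) show that $c^\lambda_{\mu\nu}$ is unchanged when $1$ is added to all entries of $\lambda,\mu,\nu_i$. It therefore extends to dominant weights.

Our formula for the index of $\mathcal T_{u,b}(m;\mathbf n)$ is
$$\boxed{\;\mathcal I_{u,b}(x;y;z)=(q)(t)\,K(x)K(y)\prod_iK(z_i)\sum_{\lambda,\mu,\nu}c^\lambda_{\mu\nu}\Big(\frac{\gamma_\lambda}{\gamma_\mu}\Big)^{u/b}\frac{P_\lambda(x)}{\mathcal N_\lambda}P_\mu(y^{-1})\prod_i\frac{P_{\nu_i}(z_i^{-1})}{\gamma_{\nu_i}^{\,u}}\;}\tag{6}$$
The fugacities obey $\det x=\det y\prod_i\det z_i$. The summand is then invariant under the common shift, and the sum is taken modulo that shift. AD matter is the case $s=1$.

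### B. Proof of Proposition 1

We use the shuffle algebra methods of [12, 14]. Let
$$\zeta(x)=\frac{(1-qx)(1-x/t)(1-tx/q)}{x(1-x)},\qquad\text{so that}\qquad\frac{\zeta(x)}{\zeta(1/x)}=\frac{\beta(x)}{\beta(x/t)} .\tag{7}$$
The shuffle product of two symmetric functions is
$$r*r'=\sum_{I\sqcup J}r(\chi_I)\,r'(\chi_J)\prod_{i\in I,\,j\in J}\zeta(\chi_i/\chi_j).$$
Let $B_L$ be the space of symmetric functions $r(\chi_1,\dots,\chi_L)$, homogeneous of degree zero, with three properties:

- $(\prod\chi_i)^{u/b}\,r$ is a Laurent polynomial.
- $r$ vanishes when three variables form a **wheel**, that is, $(w/q,\,w,\,w/t)$ or $(w,\,w/t,\,qw/t)$.
- $r=O(\sigma^{l(L-l)})$ when $l$ variables $\chi_I$ are multiplied by $\sigma\to\infty$.

Write the coefficient of $\sigma^{l(L-l)}$ as $\Delta_lr\cdot\prod_{i\in I,j\notin I}\chi_i/\chi_j$. Since $\zeta(x)\sim x$ at infinity and $\zeta(x)\sim1/x$ at zero, $\Delta=\sum_l\Delta_l$ is an algebra map $B\to B\otimes B$.

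**Step 1: the generators.** Put $a_k=\mathrm{Sym}\big[f_k\prod_{i<j}\zeta(\chi_i/\chi_j)\big]$, where Sym sums over all orderings. We claim that $a_k\in B_{kb}$ and $\Delta a_k=\sum_ia_i\otimes a_{k-i}$.

The poles of $f_k$ cancel against zeros of $\zeta$, and the poles at $\chi_i=\chi_j$ cancel in the sum. On a wheel, a term avoids the zeros $\zeta(1/q)$ and $\zeta(t)$ only if the three variables occur in reverse order. The outer two are then not consecutive, so the zero $\zeta(q/t)$ is not cancelled.

The function $\xi^\theta/(\xi-q)$ tends to zero as $\xi\to\infty$, and also as $\xi\to0$ unless $\theta=0$. This gives the growth bound. It also shows that the leading terms are those in which the scaled variables come last and their number is divisible by $b$. The factor joining the two groups tends to $-(1-q)/q$, which gives the stated coproduct.

**Step 2: strings.** Call $S_l(w)=(w,w/t,\dots,w/t^{l-1})$ a string, and put
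$$D_l(x)=\frac{\prod_{j=0}^{l-1}\zeta(xt^j)}{\beta(xt^{l-1})}=\frac{(1-x/t)(1-xt^l)\prod_{j=0}^{l-2}(1-qxt^j)(1-xt^{j+1}/q)}{\prod_{j=0}^{l-1}xt^j}.\tag{8}$$
Suppose $r\in B_L$ vanishes whenever $l+1$ of its variables form a string. Then
$$r(S_l(w),\chi)=\Delta_lr(S_l(w),\chi)\prod_iD_l(\chi_i/w).\tag{9}$$
Indeed, each of the $2l$ zeros of $D_l(\chi_i/w)$ either lengthens the string or completes a wheel. So the product divides the left side. By the growth bound and homogeneity, the quotient is bounded as $w\to\infty$ and as $w\to0$. It is therefore independent of $w$, and the limit $w\to\infty$ identifies it.

**Step 3: matrix elements.** Let $r=\mathrm{Sym}[f\prod_{i<j}\zeta(\chi_i/\chi_j)]$, where $f$ is a monomial divided by distinct factors $\xi_i-q$. Every product of the $a_k$ has this form. Fix a chain $C$ from $\lambda$ to $\mu$, and deform the weights in column $j$ to $w_jt^{1-i}$. We claim that
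$$\sum_{C'}\psi_{C'}f(\chi_{C'})=\psi_C\lim_{w_j\to q^{j-1}}\frac{r(\chi)}{\prod_{i<j}\zeta(\chi_i/\chi_j)},\tag{10}$$
where the denominator is ordered by $C$. There are three kinds of terms in $r$.

*Orderings that do not empty each column from the bottom* vanish, because $\zeta(t)=0$.

*Chains* give the left side. Any two chains are related by swaps of consecutive boxes, and by (7) a swap changes $\psi_C$ and $\prod\zeta$ by the same factor.

*Every other ordering* has an inverted row, in which a box of some column $j$ precedes its right neighbour. Each such inversion gives a simple zero at $w_{j+1}=qw_j$. A pole there comes from a $2\times2$ block whose upper left box either precedes its lower right box or immediately follows it. Each block gives at most one simple pole, and in both cases the column order forces both its rows to be inverted. Thus $n\ge1$ poles between two columns come with at least $n+1$ zeros, and the term tends to zero.

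So (10) computes the matrix elements of any polynomial in the $A_k$.

**Step 4: conclusion.** On a one-column partition, $\psi_C=1$ and all $\xi_i=1$. If $S$ shortens the column by $b$, then
$$A(z)=\frac{1+zS}{1+qzS},\qquad G(z)=1+zS.\tag{11}$$

(a) By induction on $k+k'$, the commutator $[a_k,a_{k'}]$ has $\Delta_l=0$ for $0<l<(k+k')b$. By (10) and (11) it vanishes on the string of full length. Applying (9) for decreasing $l$, down to $l=1$, shows that it is zero. Hence the $A_k$ commute, and so do the $G_k$.

(b) Let $g_k\in B_{kb}$ correspond to $G_k$. The coefficients of $\log\sum a_kz^k$ are primitive, and those of $\log\sum g_kz^k$ are multiples of them. Hence $\Delta g_k=\sum_ig_i\otimes g_{k-i}$. By (11), $g_i$ vanishes on the string of full length for $i\ge2$. Applying (9) for decreasing $l$ shows that $g_k$ vanishes on every string of length $l>b$. With (10) this proves (b).

(c) We can now take $l=b$ in (9):
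$$g_{k+1}(S_b(w),\chi)=g_1(S_b(w))\,g_k(\chi)\prod_iD_b(\chi_i/w).\tag{12}$$
The shifted skew shape consists of $\lambda/\mu$, moved one column to the right, and a string of length $b$ in the first column. Remove this string last. By (8) and (12), each other box acquires in (10) a factor $\beta(\chi/\chi')^{-1}$, where $\chi'$ is the bottom of the string. This cancels its new factor in $\psi_C$. The string itself contributes $1$, by (11).

(d) For $b=1$, (12) gives $g_k=\prod_{i<j}D_1(\chi_i/\chi_j)$. Remove a horizontal strip from right to left. Then (10) keeps exactly the factors of $\psi_C$ from columns that miss the strip. Their product is the branching coefficient $\psi_{\lambda/\mu}$ of [11, VI (6.24)]. ∎

### C. Convergence

Consecutive boxes of a chain either share an edge, or one lies strictly north-east of the other. So all denominators in $G_k$ are monomials times products of factors $1-q^it^j$ with $i,j\ge0$, and expansions in $q,t$ are unambiguous. Since $0\le\theta_i<1$, (4) gives
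$$\operatorname{ord}_t\langle\mu|G_k|\lambda\rangle\ge0,\qquad\operatorname{ord}_q\langle\mu|G_k|\lambda\rangle\ge-kb.\tag{13}$$

Let $\omega$ consist of $\mu$ and $b$ copies of each $\nu_i$. If $c^\lambda_{\mu\nu}\ne0$, then $\omega$ lies in the convex hull of the permutations of $\lambda$. To see this, use (b) to split the boxes removed by each $G$ into $b$ horizontal strips. Their sizes, together with $\mu$, form a weight of the Schur function $s_\lambda$. Averaging each group of $b$ sizes proves the claim for the exponents of the monomials in $z$. Triangularity of the $P_{\nu_i}$ then proves it for $\nu$.

Consequently $\|\omega\|\le\|\lambda\|$. Also, $\|\omega\|$ equals $\|\mu\|+b^2\sum\|\nu_i\|$ plus cross terms between the groups. Exclude the cylinder $(b,m,s)=(1,0,1)$. Then $\|\mu\|+b\sum\|\nu_i\|<\|\omega\|$ unless $\omega$ is constant. By homogeneity there is an $\epsilon>0$ with
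$$\|\lambda\|-\|\mu\|-b\sum_i\|\nu_i\|\ge\epsilon\|\lambda\| .$$
Thus (6) is a well-defined series in fractional powers of $t$, with constant term $1$. We need the cylinder only for $N=1$, where (6) equals $1$.

## IV. S duality

**Theorem 1.** In (1) and in (2), the $SU(M)$ gauge integral of the product of the two indices (6) equals the index (6) of $\mathcal T_{u,b}(m;\mathbf n)$. Hence all duality frames give the same Macdonald index.

*Proof.* Let $w$ be the gauge fugacity, with $\det w$ fixed by the constraint of the right-hand theory. Both series converge, so we may integrate term by term. The two factors $K(w)$ and one factor $(q)(t)$ turn the gauge measure into (3). Orthogonality identifies the two weights of $U(M)$, up to a shift that we absorb in the right-hand sum. Call this weight $\kappa$. Its norm cancels the factor $1/\mathcal N_\kappa$ of the right-hand theory.

In (1), the factors $\gamma_\kappa^{\pm u/b}$ cancel. We are left with $\sum_\kappa c^\lambda_{\kappa\nu'}c^\kappa_{\mu\nu''}$, summed over $\kappa$ with at most $M$ rows. By Proposition 1(b), no longer partition contributes to the product in (5). So this sum is $c^\lambda_{\mu,\nu'\nu''}$, which by Proposition 1(a) does not depend on the order of the black points.

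In (2), the factors $\gamma_\kappa^{\pm u}$ cancel. By Proposition 1(d), the coefficients of $\mathcal T_{u,1}(0;\mathbf n'')$ expand $P_\kappa(z'')$ in the products $\prod P_{\nu_i''}(z_i'')$. Making this expansion in (5) again gives $c^\lambda_{\mu,\nu'\nu''}$.

Induction on the number of nodes gives the last statement. ∎

## V. Isomorphisms between classes

For $l\ge0$ and a symmetric function $F$ of $L+l$ variables, put
$$(R_lF)(x)=\frac{F\big(x,\,t^{\frac{l-1}2},t^{\frac{l-3}2},\dots,t^{\frac{1-l}2}\big)}{\prod_{r=1}^l(t^r)\ \prod_{i=1}^L(t^{\frac{l+1}2}x_i)(t^{\frac{l+1}2}/x_i)} .$$
Replacing $KF$ by $K\,R_lF$ is the usual rule [10] for closing a point to the tableau $[l,1^L]$. For $l=0$ it adds a fundamental hypermultiplet. We denote this operation by $x\sqcup[l]$. The fugacity of the new row is set to $1$, using the invariance of (6) under $(x,y,z)\to(ax,ay,a^bz)$.

**Theorem 2.** Let $n=\sum n_i$ and $0\le j\le un$. Then
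$$\mathcal I_{u,b}\big(x;\,y\sqcup[j];\,z\big)=\mathcal I_{u,b+u}\big(x\sqcup[un-j];\,y;\,z\big).\tag{14}$$
Precisely, after the factors $K$ are removed, all coefficients in the basis of Macdonald polynomials converge and agree. So (14) is an equality of series whenever both sides converge, in particular when both rows have length at most one.

### A. Two facts about the elliptic Hall algebra

Let $\mathcal A_k$ and $\mathcal G_k^{\,b}$ be $A_k$ and $G_k$ with matrix elements multiplied by $\prod_{\lambda/\mu}\chi^{u/b}$. For any integer $u$ prime to $b$, write
$$\log\mathcal A(z)=-\sum_{k\ge1}U_{(kb,ku)}\,z^k/k .$$
Up to the $k$th power of a constant, $\mathcal A_k$ is Neguţ's element $E_{kb,ku}$. With the same proviso, the $U$'s are therefore the generators of the elliptic Hall algebra acting on $\Lambda$ [12, 15]. We use two consequences of its presentation and of its $SL_2(\mathbb Z)$ symmetry [15].

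**(E1)** Suppose $\mathbf y$ is primitive and the triangle $0,\mathbf y,\mathbf x$ is non-degenerate, with no interior lattice point. Then at $t=q$ the commutator $[U_{\mathbf y},U_{\mathbf x-\mathbf y}]$ is a non-zero multiple of $U_{\mathbf x}$.

**(E2)** Let $X=\sum x_i$ and $\tau_YF[X]=F[X+Y]$, and put
$$\eta(z)=\sum_r\eta_rz^r=\mathrm{PE}\big[(1-t^{-1})zX\big]\,\tau_{(q-1)/z}.$$
For $u>0$, $U_{(kb,ku)}$ is a homogeneous noncommutative polynomial of degree $ku$ in the $\eta_r$. The substitution $\eta_r\to\eta_{r-1}$ turns it into $U_{(k(b+u),ku)}$ times the $k$th power of a constant.

### B. Proof of Theorem 2

Let $\mathcal R^b_k$ map $N$ variables to $N-b$ variables, with the shift-invariant matrix elements
$$\Big(\frac{\gamma_\lambda}{\gamma_\mu}\Big)^{u/b}q^{-uk^2/2}\langle\mu|G_k|\lambda\rangle=q^{-u\binom k2}\,t^{\frac u2(|\lambda|+(N-b-1)k)}\langle\mu|\mathcal G_k^{\,b}|\lambda\rangle .\tag{15}$$
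Let $R_{-l}$ be the adjoint of $R_l$ for (3). It suffices to prove, for every integer $j$, that
$$R_j\,\mathcal R_k^b=\mathcal R_k^{b+u}\,R_{j-u}\tag{16}$$
as maps from $N$ variables to $m=N-b-j$ variables. Indeed, $n$ applications of (16) move the row through all the factors in (5). The passage from the labels $k$ to the labels $\nu_i$ is the same on both sides.

We obtain (16) as a limit of an identity in $\Lambda$. Limits are taken $t$-adically in each coefficient of $q$, with the order in $q$ bounded below.

**Step 1: an exact identity.** Consider the operator
$$W=\mathrm{PE}\Big[\frac{t^{1/2}X}{1-q}\Big]\,\tau_{t^{1/2}/(1-t)} ,$$
a version of which implements the same shear in [16]. It is self-adjoint for Macdonald's scalar product $\langle\,,\rangle_{q,t}$ on $\Lambda$. Its matrix elements have non-negative order in $q$.

Normal ordering $W\eta(z)$ produces the factor $1-zt^{-1/2}$, and normal ordering $\eta(z)W$ produces $1-t^{1/2}/z$. Hence $\eta_{r-1}W=-t^{1/2}W\eta_r$. By (E2) there is a constant $\varkappa$, depending only on $u,b$, such that
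$$W\mathcal G_k^{\,b}=\varkappa^k\,\mathcal G_k^{\,b+u}\,W.\tag{17}$$

**Step 2: the limit of $W$.** Let $\lambda$ and $\mu$ have $L$ and $L-l$ entries, and add $h$ to all of them. We claim that
$$t^{-l(|\lambda|-|\mu|)/2}\langle\mu|W|\lambda\rangle\longrightarrow\langle\mu|R_l|\lambda\rangle\qquad(h\to\infty).\tag{18}$$
The norm formula [11, VI.9] gives
$$\frac{\mathcal N_\lambda}{\langle P_\lambda,P_\lambda\rangle_{q,t}}=\prod_{i=1}^L\frac{(q^{\lambda_i+1}t^{L-i})}{(q^{\lambda_i}t^{L-i+1})}\longrightarrow1 .$$
So adjoints in $\Lambda$ become adjoints for (3), and we may assume $l\ge0$.

Split the alphabet as
$$\frac{t^{1/2}}{1-t}=\big(t^{1/2}+\dots+t^{l-1/2}\big)+\frac{t^{l+1/2}}{1-t}.$$
Translation by the last term is adjoint to multiplication by $\prod_i(t^{l+1/2}x_i)^{-1}$. It therefore tends to multiplication by $\prod_{i=1}^L(t^{l+1/2}/x_i)^{-1}$. The first term specializes $l$ of the $L$ variables. Rescaling all variables by $t^{l/2}$ now gives $R_l$.

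The limit may be taken term by term. After the rescaling, a term in which the translation removes $d$ boxes has order at least $d/2-O(1)$ in $t$, uniformly in $h$.

**Step 3: the limit of (17).** Take the matrix element between $\lambda$, with $N$ entries, and $\mu$, with $m$ entries. Add $h$ to $k$ and to all entries. Multiply by $q^{-u\binom k2}t^{-e}$, where
$$2e=(j-u)|\lambda|-j|\mu|-k\big[j(b+u)+u(m-1)\big].$$
On each side, this is exactly the product of the factors required by (15) and (18).

*The right side.* By Proposition 1(b), the intermediate partition has at most $N'=m+b+u$ rows. Write it as $\kappa+h^{N'}$. By (13) and shift invariance, its term has order in $q$ at least
$$\frac{u}{2(b+u)}\sum_i\kappa_i^2-O\big(1+\max_i|\kappa_i|\big),$$
uniformly in $h$. So the sum tends to $\langle\mu|\mathcal R^{b+u}_kR_{j-u}|\lambda\rangle$. The same estimate justifies composing (16) several times.

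*The left side.* By Proposition 1(b), the first $N-b$ rows of the intermediate partition have length $h+O(1)$. Its size is $(N-b)h+O(1)$. So it has the form $(\kappa+h^{N-b},\pi)$, with $(\kappa,\pi)$ in a finite set independent of $h$. The terms with $\pi=\emptyset$ tend to $\langle\mu|R_j\mathcal R_k^b|\lambda\rangle$.

If $\pi\ne\emptyset$, the monomial prefactors have order $uh|\pi|/b+O(1)$ in $q$. It remains to bound the order of the matrix element of $G$ from below. All but boundedly many columns of the skew shape are strings in rows $N-b+1,\dots,N$. Strip them off with (12). By (8) and the symmetry $D_b(x)=D_b(t^{1-b}/x)$, they contribute only values of $\beta^{\pm1}$, which have order zero in $q$. What remains of (10) involves two groups of boxes of fixed shape, whose weights differ by the scale $q^h$. Its order is bounded below, by the growth condition defining $B$. So these terms tend to zero.

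**Step 4: the constant.** Take $m=0$ and $j=u$, with $\lambda=0$ and $k=0$ before the shift. The left sum tends to $\prod_{r=1}^u(t^r)^{-1}$. The right sum, without its power of $\varkappa$, tends to $1$ plus positive powers of $t$. Both limits are non-zero, so comparing $h$ with $h+1$ gives $\varkappa=1$. This proves (16). ∎

## VI. Consequences

**Theorem 3.** For $u=1$ and $\mathbf n=(1)$, formula (6) is the index of a free bifundamental hypermultiplet:
$$\mathcal I_{1,b}(x;y)=\prod_{i,a}\frac1{(t^{1/2}x_i/y_a)(t^{1/2}y_a/x_i)} .\tag{19}$$
For all $u,b,m,\mathbf n$, setting $t=q$ term by term in (6) gives the formula conjectured in [8]. For $u\ge2$ and $\mathbf n=(1)$, this is the vacuum character of the simple W-algebra
$$W_{-M+M/u}\big(\mathfrak{sl}_M,[(u-1)^m,1^N]\big),\qquad M=um+b .$$

*Proof.* Take $u=1$. Then (14) with $j=1$ trades one blue variable for a fundamental hypermultiplet of $U(N)$. Repeating this gives the right side of (19) times $\mathcal I_{1,N}(x;\emptyset)$. With $j=0$, (14) gives $\mathcal I_{1,N}=\mathcal I_{1,N-1}=\dots=\mathcal I_{1,1}=1$. This proves (19).

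At $t=q$ we have $P_\lambda=s_\lambda$ and $\psi_C=1$. Describe $\lambda$ by fermions at the sites $\lambda_i-i$, and let $\mathsf e_{c',c}$ move a fermion from $c$ to $c'$. We claim that
$$U_{(n,d)}\propto\sum_cq^{dc}\,\mathsf e_{c-n,c}.$$
For $n=1$ this is (4). For $n>1$, apply (E1) with a vector $\mathbf y$ at lattice distance one from the line through $0$ and $(n,d)$, with first coordinate strictly between $0$ and $n$. Commutators preserve operators of this form, so the claim follows by induction.

Such an operator removes border strips of length $n$, and $q^{dc}$ is a constant times $\prod\chi^{d/n}$. By the Murnaghan–Nakayama rule, $\log G(z)$ is a linear combination of the derivatives $z^k\,\partial/\partial p_{kb}$ in the power sums. So $G(z)$ is a translation. By (11), it adds $b$ variables $\omega_i$ with $\prod_i(1+\omega_i\sigma)=1+z\sigma^b$. Thus the $c^\lambda_{\mu\nu}$ become the integers in [8, Eq. (2.29)], and (6) becomes Eqs. (2.38)–(2.39) there.

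These integers do not depend on $u$, so the sum in (6) depends on $q$ and $u$ only through $q^u$. Hence (19) gives, for $\mathbf n=(1)$,
$$\mathcal I_{u,b}\big|_{t=q}=\mathrm{PE}\Big[\Big(\frac q{1-q}-\frac{q^u}{1-q^u}\Big)(X\bar X+Y\bar Y-1)+\frac{q^{u/2}}{1-q^u}(X\bar Y+\bar XY)\Big].\tag{20}$$
Here $Y=\sum y_a$, and a bar inverts the variables.

The vacuum character at this level is [17]
$$\mathrm{PE}\Big[\sum_j\frac{q^{1+j}\operatorname{ch}F_j}{1-q}-\frac{q^u}{1-q^u}(V\bar V-1)\Big],\qquad V=X+Y\sum_{r=1}^{u-1}q^{r-u/2},$$
where $F_j$ is the multiplicity space of spin $j$ in $\mathfrak{sl}_M$. For our partition,
$$\sum_jq^{1+j}\operatorname{ch}F_j=q(X\bar X-1)+q^{u/2}(X\bar Y+\bar XY)+(q+\dots+q^{u-1})Y\bar Y .$$
Collecting terms gives (20). ∎

These W-algebras are the accepted chiral algebras of the matter $\mathcal T_{u,b}(m;1)$ [5, 6]. The proof of Theorem 1 also applies at $t=q$. So whenever all $n_i=1$, Yang's formula equals the Schur index of the linear quiver built from this matter, for every ordering of the black points.

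**Uniqueness.** Raising $u$ by $b$ changes only the powers of $\gamma$ in (6), as in the $A_1$ wave functions of [9]. Assume that the physical index obeys this rule and respects the isomorphisms of [6]. Then (14) with $j=u-1$ determines the matter of size one for $(u,b+u)$ from that for $(u,b)$. By Euclid's algorithm and (19), its index must be (6). The duality (2) then fixes the matter with larger black points, because expanding $P_\nu$ in monomials is injective.

**3d mirror.** Take $b=1$ and $q=0$. Only terms in which $\lambda$ is a rearrangement of $(\mu,\nu)$ survive, and they have $c^\lambda_{\mu\nu}=1$. By the Hall–Littlewood formula for quiver tails [18], (6) becomes the monopole formula of the mirror with $u-1$ edges between core nodes. In this limit, Theorem 1 is the decomposition of the mirror used in [3].

**The class A duality.** The class A theory of [3], with core $(k,k-1,1,1)$, has the mirror of $\mathcal T_{2,1}(k-1;1,1)$. Repeating (14) with $u=2$ and $j=1$ shows that the index of $\mathcal T_{2,1}(m;1)$ is that of $\mathcal T_{2,2m+1}(0;1)=D_2(SU(2m+1))$. So Theorem 1 equates the indices of two gauge theories:
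$$D_2(SU(2k+1))-SU(k)-D_2(SU(2k-1)),$$
$$\mathcal T_{2,1}(k-1;2)-SU(2)-D_2(SU(3)).$$

We have not treated the full superconformal index, theories of types $D$ and $E$, or the isomorphism of [6] that replaces a tableau by its complement.
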